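\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rel}{rel}
\newcommand\ESO{\mathrm{ESO}}
\newcommand\SO{\mathrm{SO}}
\newcommand\I{\mathrm{I}}
\newcommand\df{\mathrm{D}}
\newcommand\M{\mathbb{M}}
\newcommand\Ex{\mathsf{E}}
\newcommand\In{\mathrm{In}}
\newcommand\Some{\mathrm{Some}}
\newcommand\Adm{\mathrm{Adm}}
\renewcommand\models{\vDash}

\title[Quantifier Extensions without Monotonicity]{Quantifier Extensions of Dependence Logic without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the equivalence of $\df(Q)$ and $\ESO(Q)$ from non-trivial monotone quantifiers to all continuous quantifiers and, over finite structures, to all unary quantifiers, excepting only universes on which $Q$ means ``there is no''. We also characterize the open formulas of $\df(Q)$. The monotone case answers the questions of Engstr\"om and Kontinen.
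\end{abstract}

\maketitle

\section{Introduction}

This paper is about the expressive power of dependence logic $\df$ \cite{V} and independence logic $\I$ \cite{GV} when a generalized quantifier $Q$ is added. The formulas of these logics are evaluated in sets of assignments, called teams, and their sentences have the strength of existential second-order logic $\ESO$. Engstr\"om \cite{E12} gave a team semantics for monotone increasing quantifiers. In the same paper he extended it to arbitrary quantifiers by a largeness condition.

Engstr\"om and Kontinen \cite{EK} proved that $\df(Q)\equiv\ESO(Q)$ for sentences, provided that $Q$ is monotone increasing and non-trivial on every universe. They noted that it suffices to assume that $Q$ is monotone and never contains the empty set, and they characterized the open formulas of $\I(Q)$. They asked whether the equivalence holds for all monotone $Q$, what the open formulas of $\df(Q)$ define, and whether slashed and backslashed quantifiers are expressible in $\df(Q)$.

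The later normal forms and axiomatizations of \cite{EKV} keep both monotonicity and non-triviality. Work on non-monotone quantifiers has concentrated on the choice of semantics. Kuusisto \cite{Ku} uses pairs of teams, and Barbero \cite{Ba} embeds Engstr\"om's two definitions in a general theory of team quantifiers. Engstr\"om \cite{E24}, remarking that the largeness condition leads beyond $\ESO$, develops a different team logic, which expresses the branching of continuous quantifiers. To our knowledge the three questions have remained open, and the strength of $\df(Q)$ under the largeness condition has not been determined.

We keep the semantics of \cite{E12} and the logic $\ESO(Q)$ of \cite{EK}. Our main result, Theorem~\ref{main}, shows that $\ESO(Q)\le\I(Q)$ for \emph{every} quantifier of type $\langle k\rangle$. The same holds for $\df(Q)$ unless $Q$ means ``there is no'' on infinite, or arbitrarily large finite, universes. The converse inclusions hold for all continuous quantifiers. These include all increasing and all decreasing quantifiers, as well as ``exactly $n$'', ``exactly half'' and ``countably infinitely many''. Over finite structures the converse inclusions hold for all quantifiers of type $\langle1\rangle$. One consequence is that dependence logic with ``exactly one'' is as strong as full second-order logic.

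The proof in \cite{EK} moves all second-order quantifiers to the front, which is not possible when $Q$ is not monotone. We translate by recursion on the formula instead. In Section~\ref{sec:open} we use this translation to characterize the open formulas, and in Section~\ref{sec:limits} we show that neither hypothesis of the equivalence can be dropped.

\section{Preliminaries}

\subsection{Team semantics}

Vocabularies are finite, and relation symbols may be nullary. The universe of a structure $\M$ is the non-empty set $M$. We use the axiom of choice freely.

A \emph{team} $X$ is a set of assignments into $M$ with a common finite domain $\dom(X)$. We put $X(\bar z)=\{s(\bar z):s\in X\}$, and write $\rel(X)$ for this relation when $\bar z$ lists $\dom(X)$. For $F\colon X\to\mathcal P(M^k)$ let
\[X[F/\bar x]=\{s[\bar a/\bar x]: s\in X,\ \bar a\in F(s)\}.\]
We write $X[A/\bar x]$ if $F$ is constantly $A$, and $X[\bar a/\bar x]$ if it is constantly $\{\bar a\}$.

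Formulas of $\df$ are built by $\wedge,\vee,\exists,\forall$ from first-order literals, including $\top$ and $\bot$, and dependence atoms $D(\bar t,t)$. In $\I$ we also allow independence atoms $\bar y\perp_{\bar x}\bar z$. The relation $\M,X\models\phi$ is given by the following clauses, where, as often below, we omit $\M$.
\begin{enumerate}
\item A literal holds in $X$ iff every $s\in X$ satisfies it.
\item $X\models D(\bar t,t)$ iff any $s,s'\in X$ that agree on $\bar t$ agree on $t$.
\item $X\models\bar y\perp_{\bar x}\bar z$ iff for any $s,s'\in X$ that agree on $\bar x$, some $s''\in X$ agrees with $s$ on $\bar x\bar y$ and with $s'$ on $\bar z$.
\item $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$.
\item $X\models\phi\vee\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$.
\item $X\models\exists x\phi$ iff $X[F/x]\models\phi$ for some $F$ whose values are singletons.\footnote{This is the clause used in \cite{EK}. All our proofs also work for the lax clause, in which the values are arbitrary non-empty sets.}
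\item $X\models\forall x\phi$ iff $X[M/x]\models\phi$.
\end{enumerate}
A sentence is true in $\M$ if it holds in $\{\epsilon\}$, where $\epsilon$ is the empty assignment. First-order formulas are \emph{flat}: they hold in $X$ iff every $s\in X$ satisfies them. For first-order $\delta$, the formula $\neg\delta$ is understood to be in negation normal form. In particular $\bar x\ne\bar y$ is a disjunction.

\subsection{$\df(Q)$ and $\I(Q)$}

A quantifier of type $\langle k\rangle$, $k\geq1$, is an isomorphism closed class $Q$ of structures $(M,A)$ with $A\subseteq M^k$. Let $Q_M=\{A:(M,A)\in Q\}$. We call $Q$
\begin{itemize}
\item \emph{monotone} if every $Q_M$ is closed under supersets;
\item \emph{continuous} if $A\subseteq A'\subseteq A''$ and $A,A''\in Q_M$ always imply $A'\in Q_M$;
\item \emph{non-degenerate} if for some $n\in\mathbb N$ we have $Q_M\ne\{\emptyset\}$ whenever $|M|>n$.
\end{itemize}
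Every monotone quantifier, trivial or not, is continuous and non-degenerate.

The logics $\df(Q)$ and $\I(Q)$ have the additional formulas $Q\bar x\,\phi$. Their meaning is given by Engstr\"om's clause for arbitrary quantifiers \cite{E12}, which we write for type $\langle k\rangle$. Here $F\le F'$ means that $F(s)\subseteq F'(s)$ for all $s$.

\begin{defin}\label{sem}
A function $F\colon X\to\mathcal P(M^k)$ is \emph{admissible} for $\phi$ if $X[F/\bar x]\models\phi$. It is a \emph{witness} if it is admissible and every admissible $F'\ge F$ takes all its values in $Q_M$. We let $X\models Q\bar x\,\phi$ iff there is a witness.
\end{defin}

If $Q_M$ is closed under supersets, a witness is just an admissible $F\colon X\to Q_M$. So for monotone $Q$ these are exactly the logics of \cite{EK}.

\begin{prop}\label{basic}
Let $\phi$ be a formula of $\I(Q)$.
\begin{enumerate}[(i)]
\item The empty team satisfies $\phi$.
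\item If $p$ occurs neither in $\phi$ nor in $\dom(X)$, then $X\models\phi$ iff $X[a/p]\models\phi$.
\item If $Q_M$ is closed under supersets, $\phi\in\df(Q)$, $X\models\phi$ and $Y\subseteq X$, then $Y\models\phi$.
\item If $X\ne\emptyset$ and the constant function with value $S$ is the greatest admissible function for $\phi$, then $X\models Q\bar x\,\phi$ iff $S\in Q_M$.
\end{enumerate}
\end{prop}

Parts (i)--(iii) are immediate inductions, and (iv) follows from the definition. We shall not assume that $\df(Q)$ or $\I(Q)$ is local.

\subsection{$\ESO(Q)$}

As in \cite{EK}, $\ESO(Q)$ is the closure of the literals under $\wedge$, $\vee$, $\exists$, $\forall$, $Q$ and existential quantification of relations and functions. The semantics is Tarskian, so $Q\bar x\,\phi$ holds iff the set of tuples satisfying $\phi$ is in $Q_M$. Second-order quantifiers may occur in the scope of $Q$. Closing also under negation gives $\SO(Q)$.

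We assume that only relations are quantified. This is no loss: a quantified function can be replaced by its graph, and each literal containing it by an equivalent first-order formula. For logics $L$ and $L'$, we write $L\le L'$ if every sentence of $L$ is equivalent to one of $L'$, and $L\equiv L'$ if also $L'\le L$.

\section{The equivalence without monotonicity}

\subsection{Auxiliary formulas}\label{sec:aux}

In this subsection $|M|\ge2$. In the formulas that we construct, no variable is quantified inside the scope of a quantifier on the same variable, and all auxiliary variables are new. We evaluate such a formula only in teams whose domain contains its free variables and none of its bound ones.

We need three operators that are familiar from dependence logic; see \cite{V,KV}, and \cite{G13} for the device of splitting a team by the value of a variable. Let $\phi^p$ result from $\phi$ by replacing every $D(\bar t,t)$ with $D(p\bar t,t)$ and every $\bar y\perp_{\bar x}\bar z$ with $\bar y\perp_{p\bar x}\bar z$. Put
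\begin{gather*}
\exists^1p\,\phi:=\exists p\,(D(p)\wedge\phi),\qquad \forall^1p\,\phi:=\forall p\,\phi^p,\\
\phi\sqcup\psi:=\exists^1p\,\exists^1q\,\bigl((p=q\wedge\phi)\vee(p\ne q\wedge\psi)\bigr).
\end{gather*}

\begin{lemma}\label{ops}
For every $Q$ and all $\phi,\psi\in\I(Q)$:
\begin{enumerate}[(i)]
\item $X\models\exists^1p\,\phi$ iff $X[a/p]\models\phi$ for some $a\in M$;
\item $X\models\forall^1p\,\phi$ iff $X[a/p]\models\phi$ for all $a\in M$;
\item $X\models\phi\sqcup\psi$ iff $X\models\phi$ or $X\models\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear, and (iii) follows from (i) and Proposition~\ref{basic}(i),(ii). For (ii), let $Y_a=\{s\in Y:s(p)=a\}$. It suffices to show, for $p$ not bound in $\phi$, that
\[Y\models\phi^p\iff Y_a\models\phi\text{ for all }a\in M.\]
We use induction on $\phi$. Atoms, $\wedge$ and $\forall$ are immediate. For $\vee$ and $\exists$, the splitting or the function can be chosen separately on each $Y_a$.

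Let $\phi=Q\bar x\,\theta$, and let $F_a$ denote the restriction of $F$ to $Y_a$. Since $Y[F/\bar x]_a=Y_a[F_a/\bar x]$, the function $F$ is admissible for $\theta^p$ iff every $F_a$ is admissible for $\theta$. So if every $F_a$ is a witness, then $F$ is one. Conversely, let $F$ be a witness and let $H\ge F_a$ be admissible on $Y_a$. The function that equals $H$ on $Y_a$ and $F$ elsewhere is admissible and above $F$. Hence $H$ takes its values in $Q_M$, and $F_a$ is a witness.
\end{proof}

Next we represent second-order assignments by teams. As in \cite{KV}, a relation is represented as the set on which two functions agree. With each relation variable $R$ associate new variables $v_R,w_R$ and a tuple $\bar u_R$ of new variables whose length is the arity of $R$.

\begin{defin}
Let $\alpha$ interpret finitely many individual and relation variables in $M$, and let $\bar u$ be the concatenation of the tuples $\bar u_R$ for $R\in\dom(\alpha)$. A team $X$, possibly with further variables, is a \emph{code} of $\alpha$ if
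\begin{enumerate}
\item[(C1)] $s(y)=\alpha(y)$ for all $s\in X$ and all individual variables $y\in\dom(\alpha)$;
\item[(C2)] $s(v_R)=s(w_R)$ iff $s(\bar u_R)\in\alpha(R)$, for all $s\in X$ and $R\in\dom(\alpha)$;
\item[(C3)] $X(\bar u)=M^{|\bar u|}$.
\end{enumerate}
\end{defin}

Codes are non-empty, even if $\bar u$ is the empty tuple. Every non-empty team is a code of the empty interpretation. For an $m$-ary $R\notin\dom(\alpha)$ let
\[\Ex R\,\chi:=\forall\bar u_R\,\exists v_R\,\exists w_R\,\bigl(D(\bar u_R,v_R)\wedge D(\bar u_R,w_R)\wedge\chi\bigr).\]
An \emph{$R$-extension} of $X$ is a team
\[\{s[\bar a/\bar u_R][g(\bar a)/v_R][h(\bar a)/w_R]:s\in X,\ \bar a\in M^m\},\qquad g,h\colon M^m\to M.\]
Thus $X\models\Ex R\,\chi$ iff some $R$-extension of $X$ satisfies $\chi$. If $X$ is a code of $\alpha$, then the displayed team is a code of $\alpha[A/R]$, where $A=\{\bar a:g(\bar a)=h(\bar a)\}$. Every $A\subseteq M^m$ arises in this way.

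Finally, independence logic can say that some assignment has a given property. Under the lax semantics this is a case of Galliani's theorem \cite{G12}. We give a direct formula. For quantifier-free first-order $\delta$, let $\Some(\delta)$ be
\[\exists^1p\,\forall q_1\forall q_2\exists q_3\,\bigl(q_1\perp q_3\wedge(q_1\ne p\vee q_3=q_2)\wedge(q_1=p\vee q_3\ne p\vee\delta)\bigr).\]

\begin{lemma}\label{some}
If $X\ne\emptyset$, then $X\models\Some(\delta)$ iff some $s\in X$ satisfies $\delta$.
\end{lemma}

\begin{proof}
Suppose that the formula holds. The team obtained by evaluating its quantifiers has an assignment with $q_1=q_2=p$, and hence $q_3=p$. It also has one with $q_1\ne p$. By independence it has one with $q_1\ne p$ and $q_3=p$, and this one satisfies $\delta$.

Conversely, suppose that $s\in X$ satisfies $\delta$. Choose any value for $p$. Give $q_3$ the value of $q_1$ if $q_1\ne p$, $q_2=p$ and $\delta$ fails, and the value of $q_2$ otherwise. The two disjunctions hold. On the extensions of $s$ the pair $(q_1,q_3)$ takes all values in $M^2$, so the independence atom holds as well.
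\end{proof}

\subsection{A translation into $\ESO(Q)$}

Definition~\ref{sem} quantifies universally over functions, and $\ESO(Q)$ has neither such quantifiers nor negation. However, the universal quantifier matters only if monotonicity fails above some value of $F$. If such a failure can be located, it can be used as a negation. For $B\subseteq M^{1+k}$ and $c\in M$ let $B_c=\{\bar a:(c,\bar a)\in B\}$.

\begin{defin}
$Q$ is \emph{tame} over a class $K$ of structures if there is a first-order sentence $\beta(B)$ such that, for all $\M\in K$:
\begin{enumerate}[(i)]
\item some $B\subseteq M^{1+k}$ satisfies $\beta$;
\item if $B$ satisfies $\beta$, $A\in Q_M$, and $A\cup B_c\in Q_M$ for all $c\in M$, then every superset of $A$ in $M^k$ belongs to $Q_M$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{tame}
Continuous quantifiers are tame over all structures. Quantifiers of type $\langle1\rangle$ are tame over finite structures.
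\end{lemma}

\begin{proof}
In the first case let $\beta$ say that $B=M^{1+k}$. In the second let it say that $B$ is a reflexive linear order. Then every number from $|A|$ to $|M|$ is the size of $A$ or of some $A\cup B_c$, and membership in $Q_M$ depends only on size.
\end{proof}

\begin{prop}\label{upper}
Let $Q$ be tame over $K$, and let $\phi\in\I(Q)$ have its free variables among $\bar z$. There is an $\ESO(Q)$-sentence $\phi^+(R)$ such that, for all $\M\in K$ and all $X$ with domain $\bar z$,
\[\M,X\models\phi\iff(\M,\rel(X))\models\phi^+.\]
\end{prop}

\begin{proof}
We use induction on $\phi$, for all $\bar z$ at once. The atoms are first-order conditions on $R$, and conjunction is clear. The clauses for $\vee$, $\exists$ and $\forall$ assert that there are teams which satisfy the immediate subformulas and stand in a first-order relation to $R$. So only $\phi=Q\bar x\,\theta$ needs an argument.

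A relation $P$ of arity $|\bar z|+k$ determines the function $F_P(s)=\{\bar a:(s(\bar z),\bar a)\in P\}$ on $X$. The relation $\rel(X[F_P/\bar x])$ is first-order definable from $R$ and $P$. By the induction hypothesis there is therefore an $\ESO(Q)$-formula $\Adm(P)$ saying that $F_P$ is admissible for $\theta$. For any formula $\chi$ put
\[N[\chi]:=\forall\bar z'\,\forall c\,\Bigl(\neg R(\bar z')\vee Q\bar x'\bigl(P(\bar z',\bar x')\vee(B(c,\bar x')\wedge\chi)\bigr)\Bigr),\]
where $\bar z',c,\bar x'$ are new. Then $N[\bot]$ says that $F_P$ takes its values in $Q_M$.

Call $F_P$ \emph{safe} if all supersets of all its values are in $Q_M$. Assume that $\beta(B)$ and $N[\bot]$ hold. If $\chi$ is false, then $N[\chi]$ is true. If $\chi$ is true, then $N[\chi]$ says that all the sets $F_P(s)\cup B_c$ are in $Q_M$, which by tameness means that $F_P$ is safe. Hence
\begin{equation}\label{neg}
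N[\chi]\text{ holds}\iff F_P\text{ is safe or }\chi\text{ is false}.
\end{equation}
With new variables $\bar y$, let
\begin{align*}
\xi&:=\exists P'\,\Bigl(P\subseteq P'\wedge\Adm(P')\wedge\exists\bar z\,\bigl(R(\bar z)\wedge N[Q\bar y\,P'(\bar z,\bar y)]\bigr)\Bigr),\\
\phi^+&:=\exists B\,\exists P\,\bigl(\beta(B)\wedge\Adm(P)\wedge N[\bot]\wedge N[\xi]\bigr).
\end{align*}
Suppose that $B$ and $P$ satisfy the first three conjuncts. If $F_P$ is safe, then it is a witness, and $N[\xi]$ holds by \eqref{neg}. If it is not safe, then $N$ acts as negation. In that case $\xi$ says that some admissible function above $F_P$ has a value outside $Q_M$. In both cases, then, $N[\xi]$ holds iff $F_P$ is a witness. Every witness is of the form $F_P$ with $\Adm(P)\wedge N[\bot]$, and some $B$ satisfies $\beta$. So $\phi^+$ says that there is a witness.
\end{proof}

\subsection{The main result}

The translation in the other direction does not depend on $Q$.

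\begin{prop}\label{lower}
Let $\phi\in\ESO(Q)$, and fix a finite set $\Gamma$ of individual and relation variables that contains its free variables. There is a formula $\phi^*\in\df(Q)$ such that
\begin{equation}\label{correct}
\M,X\models\phi^*\iff\M,\alpha\models\phi
\end{equation}
whenever $|M|\ge2$, $Q_M\ne\{\emptyset\}$, $\dom(\alpha)=\Gamma$ and $X$ is a code of $\alpha$. There is also a formula $\phi^*\in\I(Q)$ for which this holds without the assumption $Q_M\neq\{\emptyset\}$.
\end{prop}

\begin{proof}
Rename the bound variables of $\phi$ so that they are distinct and not in $\Gamma$. We use induction on $\phi$, for all $\Gamma$ at once. Literals without relation variables are left unchanged, and we put
\begin{align*}
R(\bar t)^*&:=\bar u_R\ne\bar t\vee v_R=w_R, & (\neg R(\bar t))^*&:=\bar u_R\ne\bar t\vee v_R\ne w_R,\\
(\theta\wedge\chi)^*&:=\theta^*\wedge\chi^*, & (\theta\vee\chi)^*&:=\theta^*\sqcup\chi^*,\\
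(\exists y\,\theta)^*&:=\exists^1y\,\theta^*, & (\forall y\,\theta)^*&:=\forall^1y\,\theta^*,\\
(\exists R\,\theta)^*&:=\Ex R\,\theta^*.
\end{align*}
For literals, \eqref{correct} follows from flatness and (C1)--(C3). The other cases follow from Lemma~\ref{ops} and the description of $R$-extensions.

It remains to treat $\phi=Q\bar y\,\theta$. Let
\[S=\{\bar a\in M^k:\M,\alpha[\bar a/\bar y]\models\theta\}.\]
We have to express that $S\in Q_M$. Let $\bar x$ be a new $k$-tuple of variables. For a formula $\chi(\bar y)$ that has already been translated, and a quantifier-free first-order $\delta$ not containing $\bar y$, put
\[\In_\chi(\delta):=\forall^1\bar y\,\bigl((\neg\delta\vee\bar x\ne\bar y)\sqcup\chi^*\bigr).\]
Lemma~\ref{ops} and the induction hypothesis give two facts.
\begin{enumerate}[(a)]
\item If no assignment in $Z$ satisfies $\delta$, then $Z\models\In_\chi(\delta)$.
\item If $Z$ is a code of an interpretation $\alpha'$ of the variables other than $\bar y$ used in translating $\chi$, then $Z\models\In_\chi(\delta)$ iff $\M,\alpha'[t(\bar x)/\bar y]\models\chi$ for all $t\in Z$ that satisfy $\delta$.
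\end{enumerate}
One would like to use $Q\bar x\,\In_\theta(\top)$. The difficulty is that an admissible function may take the value $\emptyset$. This deletes assignments, so (C3) may be lost, and then we have no control over $\theta^*$.

\smallskip\noindent\emph{Independence logic.} Here the loss can be forbidden. Let
\[\phi^*:=Q\bar x\,\bigl(\forall^1\bar c\,\Some(\bar u=\bar c)\wedge\In_\theta(\top)\bigr).\]
By Lemma~\ref{some} and (b), a function $F$ is admissible iff either it is constantly $\emptyset$, or $X[F/\bar x]$ is a code of $\alpha$ and all values of $F$ are subsets of $S$. So the constant function with value $S$ is the greatest admissible function, and Proposition~\ref{basic}(iv) applies.

\smallskip\noindent\emph{Dependence logic.} Here we admit all the functions that destroy the code, and arrange that each of them lies below an admissible function that takes the value $S$. Let $C$ be a new $k$-ary relation variable. From now on $\bar u$ includes $\bar u_C$. Put
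\begin{align*}
\sigma&:=\exists^1\bar c\,\exists^1p\,\exists^1q\,\bigl(p\ne q\wedge(\bar u\ne\bar c\vee e\ne p)\wedge\In_\theta(\bar u=\bar c\wedge e=q)\bigr),\\
\rho&:=\In_\theta(e=r)\wedge\In_{C(\bar y)}(e\ne r),\\
\phi^*&:=\Ex C\,\exists^1r\,\forall e\,Q\bar x\,(\sigma\sqcup\rho).
\end{align*}
Consider a $C$-extension $X'$ of $X$, which is a code of some $\alpha[A/C]$, and an element $d\in M$. Let $Y=X'[d/r][M/e]$. Then $X\models\phi^*$ iff, for some choice of $X'$ and $d$, there is a witness on $Y$ for $\sigma\sqcup\rho$. By (C3), the sets
\[Y_{\bar a,b}=\{s\in Y:s(\bar u)=\bar a,\ s(e)=b\}\qquad(\bar a\in M^{|\bar u|},\ b\in M)\]
are all non-empty, and they partition $Y$. Define $G$ on $Y$ by
\[G(s)=\begin{cases}S&\text{if }s(e)=d,\\ A&\text{otherwise.}\end{cases}\]
Call $F\colon Y\to\mathcal P(M^k)$ \emph{sparse} if there are $\bar a$ and $b\ne b'$ such that
\begin{equation}\label{sparse}
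F(s)=\emptyset\text{ for all }s\in Y_{\bar a,b},\qquad F(s)\subseteq S\text{ for all }s\in Y_{\bar a,b'}.
\end{equation}
We claim that
\begin{equation}\label{adm}
F\text{ is admissible for }\sigma\sqcup\rho\iff F\text{ is sparse or }F\le G.
\end{equation}
The team $Z=Y[F/\bar x]$ satisfies (C1) and (C2) for $\alpha[A/C]$. If it also satisfies (C3), then (b) shows that $Z\models\sigma$ iff $F$ is sparse, and that $Z\models\rho$ iff $F\le G$. If it does not, pick $\bar a\notin Z(\bar u)$. Then $F$ is empty on $Y_{\bar a,b}$ for every $b$, so $F$ is sparse. Moreover $Z\models\sigma$: give $\bar c$ the value $\bar a$, give $p,q$ any two distinct values, and use (a). Thus both sides of \eqref{adm} are true. This proves the claim.

Suppose that $S\notin Q_M$. Whatever $X'$ and $d$ are, $G$ is admissible and takes the value $S$. So no $F\le G$ is a witness. If $F$ satisfies \eqref{sparse}, we can raise its values on $Y_{\bar a,b'}$ to $S$, and the result is still sparse. So no sparse function is a witness either. By \eqref{adm}, $X$ does not satisfy $\phi^*$.

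Suppose that $S\in Q_M$. Since $Q_M\ne\{\emptyset\}$, we can choose $X'$ so that $A$ is a non-empty member of $Q_M$. Let $d$ be arbitrary. Then $G$ is admissible and takes its values in $Q_M$. Assume that some $F\ge G$ satisfies \eqref{sparse}. As $A\ne\emptyset$, the first half of \eqref{sparse} forces $b=d$ and $S=\emptyset$. Then $b'\ne d$, and the second half gives $A\subseteq S=\emptyset$, a contradiction. By \eqref{adm}, the only admissible function above $G$ is $G$ itself. So $G$ is a witness, and $X\models\phi^*$.
\end{proof}

\begin{thm}\label{main}
Let $Q$ be any quantifier of type $\langle k\rangle$.
\begin{enumerate}[(i)]
\item $\ESO(Q)\le\I(Q)$. If $Q$ is non-degenerate, then $\ESO(Q)\le\df(Q)$.
\item If $Q$ is continuous, then $\I(Q)\equiv\ESO(Q)$. If it is also non-degenerate, then
\[\df(Q)\equiv\I(Q)\equiv\ESO(Q).\]
\item If $k=1$, then (ii) holds over finite structures without the assumption of continuity.
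\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi$ be a sentence of $\ESO(Q)$. The team $\{\epsilon\}$ is a code of the empty interpretation. So in either case of (i), Proposition~\ref{lower} gives $n\geq 1$ such that $\phi^*$ is equivalent to $\phi$ on structures with more than $n$ elements. Up to isomorphism there are finitely many structures with at most $n$ elements. Hence the models of $\phi$ with at most $n$ elements are exactly the models of some first-order sentence $\gamma$. If $\lambda_n$ says that there are more than $n$ elements, then $\phi$ is equivalent to
\begin{equation}\label{patch}
\gamma\vee(\lambda_n\wedge\phi^*).
\end{equation}
This proves (i). For (ii) and (iii), apply Lemma~\ref{tame} and Proposition~\ref{upper} with $\bar z$ empty, and replace the nullary symbol $R$ by $\top$.
\end{proof}

In particular $\df(Q)\equiv\ESO(Q)$ for every monotone $Q$, which answers the question that closes \cite{EK}. For many non-monotone quantifiers the theorem takes a stronger form.

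\begin{cor}\label{so}
Suppose that, for some $n\in\mathbb N$ and all $M$ with $|M|>n$, the set $Q_M$ has a non-empty member and $M^k\notin Q_M$. Then $\df(Q)\equiv\SO(Q)$.
\end{cor}

\begin{proof}
Definition~\ref{sem} can be written out in $\SO(Q)$, so $\df(Q)\le\SO(Q)$. If $|M|>n$, then $\neg\chi$ is equivalent to $\exists C\,Q\bar x\,(C(\bar x)\vee\chi)$, where $C$ and $\bar x$ are new. Hence $\SO(Q)\le\ESO(Q)$, the small structures being treated as in \eqref{patch}. Now use Theorem~\ref{main}(i).
\end{proof}

Thus each of ``exactly one'', ``at most one'' and ``fewer than half'' raises dependence logic to full second-order logic. Yang \cite{Y} proved that intuitionistic implication has the same effect.

\section{The open formulas}\label{sec:open}

Fix a vocabulary and a tuple $\bar z$ of variables. A \emph{team property} is a class $\mathcal T$ of pairs $(\M,X)$, with $X$ a team with domain $\bar z$, that contains all pairs $(\M,\emptyset)$. It is \emph{definable in $\ESO(Q)$} if there is a sentence $\psi(R)$ such that $(\M,X)\in\mathcal T$ iff $(\M,\rel(X))\models\psi$. It is \emph{downwards closed on $\M$} if $(\M,X)\in\mathcal T$ and $Y\subseteq X$ imply $(\M,Y)\in\mathcal T$.

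Kontinen and V\"a\"an\"anen \cite{KV} showed that the formulas of $\df$ define exactly the downwards closed $\ESO$-definable team properties. Galliani \cite{G12} showed that those of $\I$ define all the $\ESO$-definable ones, and this was extended to non-trivial monotone quantifiers in \cite{EK}.

Where $M^k\notin Q_M$, the quantifier can do the work of the independence atom in Lemma~\ref{some}. In the notation of the proof of Proposition~\ref{lower}, let
\[\Some_Q(\delta):=\Ex C\,Q\bar x\,\bigl(\neg\delta\sqcup\In_{C(\bar y)}(\top)\bigr).\]
This is a formula of $\df(Q)$.

\begin{lemma}\label{someQ}
Suppose that $|M|\ge2$, $Q_M$ has a non-empty member, and $X\ne\emptyset$. Then $X\models\Some_Q(\delta)$ iff $M^k\in Q_M$ or some $s\in X$ satisfies $\delta$.
\end{lemma}

\begin{proof}
If no $s\in X$ satisfies $\delta$, then every function on every $C$-extension of $X$ is admissible. By Proposition~\ref{basic}(iv) the formula then holds iff $M^k\in Q_M$.

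Suppose that some $s\in X$ satisfies $\delta$. Choose a $C$-extension $Y$ that codes a non-empty $A\in Q_M$, and let $G$ be constantly $A$ on $Y$. For $F\ge G$, the team $Y[F/\bar x]$ still codes $A$, and it does not satisfy $\neg\delta$. So such an $F$ is admissible iff $F\le G$. Hence $G$ is a witness.
\end{proof}

\begin{thm}\label{open}
Let $\mathcal T$ be a team property.
\begin{enumerate}[(i)]
\item If $Q$ is monotone, then $\mathcal T$ is definable in $\df(Q)$ iff it is definable in $\ESO(Q)$ and downwards closed on all structures.
\item Let $Q$ be continuous, and consider only structures for which $Q_M$ has a non-empty member. Then $\mathcal T$ is definable in $\df(Q)$ iff it is definable in $\ESO(Q)$ and downwards closed on every $\M$ with $M^k\in Q_M$.
\item If $Q$ is continuous, then $\mathcal T$ is definable in $\I(Q)$ iff it is definable in $\ESO(Q)$. Over finite structures this holds for every $Q$ of type $\langle1\rangle$.
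\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary by Lemma~\ref{tame} and Propositions \ref{upper} and~\ref{basic}(iii). For (ii), note that if $Q$ is continuous and $M^k\in Q_M$, then $Q_M$ is closed under supersets.

For sufficiency, let $\psi(R)$ define $\mathcal T$. We need only consider $X\ne\emptyset$. A one-element structure has just one non-empty team with domain $\bar z$, so these structures can be treated by a first-order sentence as in \eqref{patch}. Assume therefore that $|M|\ge2$. Let $\psi^*$ be given by Proposition~\ref{lower} with $\Gamma=\{R\}$. We take it in $\df(Q)$ for (i) and (ii), where $Q_M\neq\{\emptyset\}$, and in $\I(Q)$ for (iii). Consider
\begin{equation}\label{openf}
\Ex R\,\Bigl((\bar u_R\ne\bar z\vee v_R=w_R)\wedge\forall^1\bar z'\bigl((\neg R(\bar z'))^*\sqcup\nu\bigr)\wedge\psi^*\Bigr),
\end{equation}
where $\nu$ is $\top$ in (i), $\Some_Q(\bar z=\bar z')$ in (ii), and $\Some(\bar z=\bar z')$ in (iii).

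Take an $R$-extension of $X$ that codes $A$. In it every $s\in X$ is combined with every value of $\bar u_R$, so the first conjunct says that $\rel(X)\subseteq A$. The third says that $(\M,A)\models\psi$.

In case (iii), and in case (ii) with $M^k\notin Q_M$, the second conjunct says that $A\subseteq\rel(X)$, by Lemmas \ref{some} and~\ref{someQ}. Then \eqref{openf} holds iff $(\M,\rel(X))\models\psi$. In the remaining cases the second conjunct is true, and \eqref{openf} holds iff $(\M,A)\models\psi$ for some $A\supseteq\rel(X)$. In these cases $\mathcal T$ is downwards closed on $\M$, so this again means that $(\M,X)\in\mathcal T$.
\end{proof}

Part (i) answers the second question of \cite{EK}. Its condition is equivalent to definability by an $\ESO(Q)$-sentence in which $R$ occurs only negatively, since a downwards closed $\psi(R)$ is equivalent to $\exists R'(R\subseteq R'\wedge\psi(R'))$.

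The third question concerns the following quantifiers from \cite{E12}. For monotone $Q$, a team $X$ satisfies $Q\bar x\backslash\bar y\,\phi$ if there is an admissible $F\colon X\to Q_M$ such that $F(s)$ depends only on $s(\bar y)$. For $Q\bar x/\bar y\,\phi$, the set $F(s)$ must depend only on the values of the variables in $\dom(X)$ other than $\bar y$.

\begin{cor}
Let $Q$ be monotone, and extend $\df(Q)$ by the slashed and backslashed forms of $Q$, $\exists$ and $\forall$. For every formula of this extension with free variables among $\bar z$, some formula of $\df(Q)$ is satisfied by the same teams with domain $\bar z$, in all structures.
\end{cor}

\begin{proof}
By induction, the formula defines a downwards closed team property. This property is definable in $\ESO(Q)$. Indeed, the induction of Proposition~\ref{upper} extends to the new forms of $Q$ by the clause
\[\exists P\,\Bigl(\Adm(P)\wedge\forall\bar z\,\bigl(\neg R(\bar z)\vee Q\bar x'\,P(\bar z,\bar x')\bigr)\wedge\upsilon\Bigr),\]
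where $\upsilon$ is the first-order statement that $F_P$ depends only on the permitted variables. The same clause works for $\exists$ and $\forall$. Now apply Theorem~\ref{open}(i).
\end{proof}

\section{The limits of the equivalence}\label{sec:limits}

\subsection{Degenerate quantifiers}

If $Q_M=\{\emptyset\}$, then $Q$ behaves in $\df(Q)$ like a classical negation that looks at one assignment at a time. Figueira, Gor\'{\i}n and Grimson \cite{FGG} showed that IF logic with such a negation is a weak fragment of second-order logic. The next lemma is an analogue of their upper bound.

\begin{lemma}\label{sigma2}
Over the structures with $Q_M=\{\emptyset\}$, every sentence of $\df(Q)$ is equivalent to a $\Sigma^1_2$-sentence, whereas $\ESO(Q)\equiv\SO$.
\end{lemma}

\begin{proof}
The second claim holds because $Q\bar x\,\chi$ is equivalent to $\forall\bar x\,\neg\chi$.

For the first, a simultaneous induction shows that all formulas of $\df(Q)$ are downwards closed and that
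\begin{equation}\label{no}
X\models Q\bar x\,\theta\iff\{s[\bar a/\bar x]\}\nvDash\theta\text{ for all }s\in X\text{ and }\bar a\in M^k.
\end{equation}
Indeed, the only possible witness is constantly $\emptyset$, and it is a witness iff no other function is admissible. If $\theta$ is downwards closed, this is the right side of \eqref{no}, which is itself preserved in subteams.

List the occurrences $Q\bar x_i\,\theta_i$ of $Q$-subformulas in a sentence $\phi$. Let $\bar z_i$ list the variables quantified above the $i$th occurrence, and let $P_i$ be a new $|\bar z_i|$-ary symbol. Its intended value is $\{s(\bar z_i):\{s\}\models Q\bar x_i\,\theta_i\}$, where $\dom(s)=\bar z_i$. For a subformula $\chi$, let $\chi^\circ\in\df$ result from replacing its outermost $Q$-subformulas with the corresponding atoms $P_i(\bar z_i)$. By \eqref{no}, this preserves the meaning of $\chi$ if these $P_i$ have their intended values.

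The translation of $\df$ into $\ESO$ gives an $\ESO$-sentence $\eta$ equivalent to $\phi^\circ$, and $\ESO$-formulas $\eta_i$ that hold of an assignment $t$ iff $\{t\}\models\theta_i^\circ$. Then $\phi$ is equivalent to
\[\exists\bar P\,\Bigl(\eta\wedge\bigwedge_i\forall\bar z_i\,\bigl(P_i(\bar z_i)\leftrightarrow\forall\bar x_i\,\neg\eta_i\bigr)\Bigr),\]
because, by induction from the innermost occurrences, the biconditionals hold exactly for the intended values. Both $\Sigma^1_1$ and $\Pi^1_1$ are closed under first-order quantification, so this sentence is equivalent to a $\Sigma^1_2$-sentence.
\end{proof}

\begin{thm}\label{degenerate}
Let $Q$ be continuous. Then $\df(Q)\equiv\ESO(Q)$ over infinite structures if and only if $Q_M\ne\{\emptyset\}$ for every infinite $M$.
\end{thm}

\begin{proof}
Sufficiency follows from Propositions \ref{upper} and~\ref{lower}. Suppose that $M$ is infinite and $Q_M=\{\emptyset\}$. By Lemma~\ref{sigma2} it is enough to find a second-order sentence that is not equivalent to a $\Sigma^1_2$-sentence on structures with universe $M$. This is the usual diagonal argument. Equip $M$ with a copy of arithmetic and a coding of finite sequences. Then a finite list of relations can be coded by one set, and first-order satisfaction is second-order definable. So there is a second-order formula $U(y,x)$ such that $U(m,x)$ is equivalent in this structure to the $m$th $\Sigma^1_2$-formula $\chi_m(x)$. For a new constant $c$, the sentences $\neg U(c,c)$ and $\chi_m(c)$ differ when $c$ denotes $m$.
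\end{proof}

Over finite structures the degenerate case is a problem of complexity theory. There $\ESO$, $\Sigma^1_2$ and $\SO$ capture $\mathrm{NP}$, $\Sigma^p_2$ and the polynomial hierarchy \cite{F,S}. Suppose that $Q_M=\{\emptyset\}$ for all $M$. By Lemma~\ref{sigma2}, the equivalence $\df(Q)\equiv\ESO(Q)$ over finite structures follows from $\mathrm{NP}=\mathrm{coNP}$, and it implies that the hierarchy collapses to $\Sigma^p_2$.

\subsection{A discontinuous quantifier}

The next result shows that continuity cannot be dropped from Theorem~\ref{main}(ii), and that finiteness cannot be dropped from Theorem~\ref{main}(iii).

\begin{thm}\label{wild}
Let $Q=\{(M,A):A\subseteq M,\ |A|\ne\aleph_0\}$. The class of finite sets is definable in $\df(Q)$ but not in $\ESO(Q)$. Hence $\df(Q)$ is strictly stronger than $\ESO(Q)$.
\end{thm}

\begin{proof}
By the theorem of \cite{KV} quoted in Section~\ref{sec:open} and the locality of $\df$ \cite{V}, there is $\theta(y)\in\df$ that holds in $X$ iff $X=\emptyset$ or $M\setminus X(y)$ is infinite. Consider the sentence $\forall y\,Qx\,\theta(y)$. A function $F\colon M\to\mathcal P(M)$ is admissible iff its support $\{a:F(a)\ne\emptyset\}$ is empty or has infinite complement. If $M$ is finite, the function that is constantly $\emptyset$ is a witness. If $M$ is infinite, any admissible $F$ stays admissible when one point outside its support is given a countably infinite value, so there is no witness. Thus the sentence defines finiteness.

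For the second claim, let \emph{special} mean special of cardinality $\beth_{\omega_1}$. We use the following standard facts; see \cite[\S5.1]{CK} and \cite[\S10.4]{H}. Every theory in a finite vocabulary that has an infinite model has a special model. Elementarily equivalent special structures are isomorphic. Reducts of special structures, and their expansions by finitely many constants, are special. Finally, special structures are $\aleph_1$-saturated, since $\beth_{\omega_1}$ has uncountable cofinality. The first three facts give:
\begin{enumerate}
\item[($*$)] If $\M$ is special and a first-order sentence $\eta$ in a larger vocabulary is consistent with $\mathrm{Th}(\M)$, then $\M$ has a special expansion satisfying $\eta$.
\end{enumerate}

For $\phi\in\ESO(Q)$, let $\phi^\top$ result from replacing the outermost $Q$-subformulas with $\top$. Then $\phi$ implies $\phi^\top$, and $\phi^\top$ is equivalent to an $\ESO$-formula. We show by induction on $\phi$ that $\phi^\top$ implies $\phi$ in all special structures. Free relation variables are treated as part of the vocabulary, and parameters as constants. Literals, connectives and first-order quantifiers are immediate. In the two remaining cases let $\chi$ be the immediate subformula, and write $\chi^\top$ as $\exists\bar T\,\eta$ with $\eta$ first-order.

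Let $\phi=\exists R\,\chi$ and $\M\models\phi^\top$. By ($*$) there is a special expansion $(\M,R,\bar T)$ satisfying $\eta$. Its reduct $(\M,R)$ is special and satisfies $\chi^\top$, and hence $\chi$.

Let $\phi=Qx\,\chi$. We must show that the set $S$ defined by $\chi(x)$ is not countably infinite. By the induction hypothesis, $\chi^\top(x)$ also defines $S$. Let $\Delta(x)$ be the set of first-order consequences of $\eta(x)$ in the vocabulary of $\M$. Every element of $S$ realizes $\Delta$. Conversely, if $a$ realizes $\Delta$, then $\eta(a)$ is consistent with $\mathrm{Th}(\M,a)$ by compactness, so $a\in S$ by ($*$). If $S$ were countably infinite, then $\aleph_1$-saturation would give a realization of $\Delta(x)\cup\{x\ne a:a\in S\}$, which is impossible. This completes the induction.

Now let $\phi\in\ESO(Q)$ be true in all finite sets. Then so is $\phi^\top$. By compactness $\phi^\top$ has an infinite model, and therefore a special one. This is an infinite model of $\phi$. The last claim of the theorem follows from Theorem~\ref{main}(i).
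\end{proof}

\section{Conclusion}

The correspondence between $\df(Q)$ and $\ESO(Q)$ does not rest on monotonicity. The inclusion $\ESO(Q)\le\df(Q)$ can fail only because of the quantifier ``there is no'', and the converse holds for every tame quantifier. For monotone quantifiers no side condition is needed, either for sentences or for open formulas.

Theorem~\ref{wild} shows that the converse inclusion needs some hypothesis, but we have only shown tameness to be sufficient. We do not know an exact description of the quantifiers for which $\df(Q)\le\ESO(Q)$.

\end{document}
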